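# Uniqueness and non-uniqueness for the Hamilton–Jacobi equation of adaptive dynamics with a competition kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-mutation limit of the nonlocal Lotka–Volterra equation is a constrained Hamilton–Jacobi equation whose multiplier is an unknown measure. General uniqueness results have been available only when the multiplier is a single scalar. We prove global uniqueness for competition kernels of infinite rank, with no restriction on branching, invasions or the number of coexisting traits. For kernels of Matérn type it holds for all smooth initial data in every dimension. For analytic kernels, including the Gaussian, it holds for all analytic data in dimension one and for generic smooth data in every dimension. We also show that uniqueness can fail with two resources, and that the small-mutation limit can then fail to exist.

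## 1. Introduction

Consider a population structured by a trait $x\in\mathbb R^d$:

$$\varepsilon\partial_t n_\varepsilon=\tfrac{\varepsilon^2}{2}\Delta n_\varepsilon+n_\varepsilon\,(r-Bn_\varepsilon),\qquad B\nu(x)=\int b(x,y)\,d\nu(y).\tag{1}$$

Following [DJMP, PG], one expects $\varepsilon\log n_\varepsilon\to\varphi$ and $n_\varepsilon\rightharpoonup\mu$, where

$$\partial_t\varphi=\tfrac12|\nabla\varphi|^2+r-B\mu_t,\qquad \varphi\le0,\qquad \operatorname{supp}\mu_t\subset Z_t:=\{\varphi(t,\cdot)=0\}.\tag{2}$$

We ask whether $\varphi(0,\cdot)$ determines $(\varphi,\mu)$, and hence whether (1) has a limit.

### Previous results

For **one resource**, the multiplier is a scalar $I(t)$. Uniqueness was proved by Perthame and Barles [PB] for separable growth rates, and by Mirrahimi and Roquejoffre [MR] under concavity assumptions. The most general result is due to Calvez and Lam [CL], for $I\in BV$. Kim [K] showed that uniqueness can fail if the growth rate is not strictly decreasing in $I$. Recent error estimates [GMR] also concern one resource.

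Evolutionary branching requires **several resources or a kernel**.

- Champagnat and Jabin [CJ] proved convergence along subsequences for a chemostat with many resources, and identified the multiplier in terms of $Z_t$. Jabin [J] extended this to a kernel model with an extra mortality term. Neither proves uniqueness for the evolution.
- Lorz, Mirrahimi and Perthame [LMP] treated (1) under concavity assumptions that force a single Dirac mass.
- Champagnat and Henry [CH] proved uniqueness for a finite set of traits. They note that for continuous traits it is known in general only for one resource.

To my knowledge, there is no earlier uniqueness theorem for (2) that allows evolutionary branching.

### Setting

Fix any $T>0$. We always assume:

- $b\in C_b^3(\mathbb R^{2d})$ is a symmetric positive semidefinite kernel, with $b\ge0$ and $b(x,x)>0$;
- $r\in C_b^\infty(\mathbb R^d)$ and $\limsup_{|x|\to\infty}r<0$.

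A datum $\varphi_0$ is *admissible* if it is continuous and $\varphi_0\le\min(0,C-c|x|)$ for some $C,c>0$.

As in [CL, CH], we read the equation through its variational formula. Let $(\mu_t)_{t\in[0,T]}$ be a measurable family of nonnegative measures of bounded mass. Put $R(t,\cdot)=r-B\mu_t$ and

$$A_t(\gamma)=\varphi_0(\gamma(0))+\int_0^t\big(R(s,\gamma)-\tfrac12|\dot\gamma|^2\big)ds,\qquad \varphi(t,x)=\max_{\gamma\in H^1,\ \gamma(t)=x}A_t(\gamma).\tag{3}$$

The pair $(\varphi,\mu)$ is a *solution* of (2) if $\varphi\le0$ and $\operatorname{supp}\mu_t\subset Z_t$ for a.e. $t$. We identify families that agree for a.e. $t$. No time regularity of $\mu$ is assumed.

An *approximating family* consists of the nonnegative solutions of (1) with $n_\varepsilon(0)=e^{\varphi_0^\varepsilon/\varepsilon}$, where the continuous functions $\varphi_0^\varepsilon$ satisfy

$$\varphi_0^\varepsilon\to\varphi_0\ \text{locally uniformly},\qquad \varphi_0^\varepsilon\le C-c|x|,\qquad \sup_{\varepsilon\le1}\int n_\varepsilon(0)<\infty .$$

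The choice $\varphi_0^\varepsilon=\varphi_0$ is always allowed.

### Results

In the first two theorems,

$$b(x,y)=\int e^{i(x-y)\cdot\xi}\,\omega(\xi)\,d\xi,\qquad 0\le\omega\in L^1,\quad\omega\text{ even}.\tag{4}$$

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Theorem 1.** *Suppose that $\omega\in C^1$ and that, for some $\sigma\ge d+2$,*
$$c\langle\xi\rangle^{-2\sigma}\le\omega\le C\langle\xi\rangle^{-2\sigma},\qquad|\nabla\omega|\le C\langle\xi\rangle^{-2\sigma-1}.$$
*Then (2) has exactly one solution for every admissible $\varphi_0\in C^{\lceil\sigma\rceil+1}(\mathbb R^d)$.*

This covers the Matérn kernels $\omega=\langle\xi\rangle^{-2\sigma}$. It also covers a Gaussian plus an arbitrarily small positive multiple of such a kernel.

**Theorem 2.** *Suppose that $\int e^{\delta|\xi|}\omega<\infty$ for some $\delta>0$, and that $r$ has a bounded holomorphic extension to a strip $|\operatorname{Im}z|<\delta'$.*

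*(a) If $d=1$, then (2) has exactly one solution for every admissible real analytic $\varphi_0$.*

*(b) Let $d\ge1$ and let $\varphi_*$ be smooth and admissible. Let $\mathcal G$ be the Fréchet space of smooth functions that vanish at infinity with all their derivatives. For all $g$ in a dense $G_\delta$ subset of $\mathcal G$, problem (2) has exactly one solution with datum*
$$\varphi_0^g=\varphi_*+g-\max(\varphi_*+g).$$

Part (a) includes the classical model with a Gaussian kernel and a Gaussian initial population.

**Corollary.** *In each of these cases every approximating family converges, without extraction of a subsequence. More precisely, $\varepsilon\log n_\varepsilon\to\varphi$ locally uniformly, $n_\varepsilon\,dx\,dt\to\mu_t\,dt$ narrowly, and $Bn_\varepsilon\to B\mu$ in $L^2(0,T;L^\infty)$.*

The standing assumptions alone do not give uniqueness.

**Theorem 3.** *Let $d=1$. There are positive $\eta_1,\eta_2\in C_b^\infty$, a rate $r$, a smooth admissible $\varphi_0$ and $T>0$ such that, for*
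$$b(x,y)=\eta_1(x)\eta_1(y)+\eta_2(x)\eta_2(y),$$
*problem (2) has solutions $(\varphi^\lambda,\mu^\lambda)$, $\lambda\in[-1,1]$, with pairwise distinct $\varphi^\lambda$. Each $\mu_t^\lambda$ consists of two Dirac masses with continuous positions and weights, and $\mu_0^\lambda$ does not depend on $\lambda$. Each solution is the limit of an approximating family. In particular, some approximating families do not converge.*

Two cases are not decided here: analytic kernels with data outside Theorem 2, and the nonlinear chemostat under the independence hypothesis of [CJ].

### Method

Our argument resembles an idea of Champagnat and Jabin [CJ], which builds on [JR]. They view the multiplier as an equilibrium measure on the upper semicontinuous set $Z_t$, and integrate the Hamilton–Jacobi equation against that measure. Positivity of the competition then produces a square.

We integrate the difference of two solutions against the difference of their measures. The square is now that of the time primitive of the difference of the multipliers, a quantity also used in [CL]. The difficulty is the mutation term, which has no sign. We control it by a commutator estimate in Theorem 1, and by dividing it by $\nabla\varphi$ in a ring of power series in Theorem 2.

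## 2. Existence and compactness

Let $\mathcal H$ be the real reproducing kernel Hilbert space of $b$, with norm $\|\cdot\|$. It is separable and embeds in $C_b$. For every finite signed measure $\nu$,

$$B\nu\in\mathcal H,\qquad\langle h,B\nu\rangle=\int h\,d\nu\quad(h\in\mathcal H).\tag{5}$$

In case (4), $\mathcal H$ consists of the real functions $h=\int e^{ix\cdot\xi}a\,\omega\,d\xi$ with $\|h\|^2=\int|a|^2\omega<\infty$. In that case,

$$\text{no nonzero compactly supported distribution annihilates }\mathcal H\cap C^\infty.\tag{6}$$

Indeed, its Fourier transform would be entire and would vanish on a subset of $\mathbb R^d$ of positive measure. In particular, $B$ is then injective on compactly supported measures.

We use the following standard facts about (3). Maximizers exist. Comparison with a constant path gives $\frac12\int|\dot\gamma|^2\le2t\|R\|_\infty-\varphi_0(x)$. The function $\varphi$ is continuous, satisfies $\varphi\le C_T-c|x|$, and obeys dynamic programming.

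Thus a solution can be restarted at any time, and $\{\varphi=0\}$ is compact. As observed in [CJ], it follows that

$$\text{every neighbourhood of }Z_{t_0}\text{ contains }Z_t\text{ for }t\text{ close to }t_0.\tag{7}$$

**Lemma 4.** *There are $C,c>0$ such that every finite measure $\nu\ge0$ satisfies*
$$\int r\,d\nu-\|B\nu\|^2\le C-c\,\nu(\mathbb R^d).\tag{8}$$
*For every solution and a.e. $t$, we have $R(t,\cdot)=0$ on $Z_t$. Consequently $\int r\,d\mu_t=\|B\mu_t\|^2$ and $\mu_t(\mathbb R^d)\le C/c$.*

*Proof.* Take a closed ball $K$ outside which $r\le-c$. Partition it into finitely many sets $K_j$ with $b\ge c'>0$ on each $K_j\times K_j$. Then $\|B\nu\|^2\ge c''\nu(K)^2$, whereas $\int r\,d\nu\le C\nu(K)-c\nu(\mathbb R^d)$. This proves (8).

Let $t\in(0,T)$ be a Lebesgue point of $s\mapsto B\mu_s\in\mathcal H$. Let $x\in Z_t$, with maximizer $\gamma$. Dynamic programming and $\varphi\le0$ give
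$$\int_t^{t+h}R(s,x)\,ds\le0\le\int_{t-h}^tR(s,\gamma(s))\,ds .$$
Divide by $h$ and let $h\downarrow0$. ∎

The next proposition adapts the convergence results of [CJ, CH] to our setting.

**Proposition 5.** *(i) From any sequence $\varepsilon\to0$ one can extract a subsequence along which a given approximating family converges to a solution, in the senses stated in the Corollary. In particular, solutions exist.*

*(ii) Let admissible data $\varphi_0^n$ converge uniformly to an admissible $\varphi_0$, and let $(\varphi^n,\mu^n)$ be corresponding solutions. Then a subsequence converges to a solution with datum $\varphi_0$, locally uniformly for $\varphi^n$ and narrowly for $\mu^n_t\,dt$.*

*Proof.* (i) By (8), the mass $N_\varepsilon=\int n_\varepsilon$ satisfies $\varepsilon N_\varepsilon'\le C-cN_\varepsilon$, so it is bounded. Hence $R_\varepsilon=r-Bn_\varepsilon$ is bounded in $C_b^3$. The Feynman–Kac formula reads
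$$n_\varepsilon(t,x)=\mathbb E\exp\frac1\varepsilon\Big(\varphi_0^\varepsilon(x+\sqrt\varepsilon W_t)+\int_0^tR_\varepsilon(s,x+\sqrt\varepsilon W_{t-s})\,ds\Big).$$
It gives $n_\varepsilon\le e^{(C_T-c|x|)/\varepsilon}$. Thus $n_\varepsilon\,dx\,dt\to\mu_t\,dt$ narrowly along a subsequence, with $\mu_t$ of bounded mass.

We use the Schilder–Varadhan theorem [V] in the following form. Suppose that measurable functionals $F_\varepsilon$ on $C([0,T];\mathbb R^d)$ are uniformly bounded above, and that $F_\varepsilon(\gamma_\varepsilon)\to F(\gamma)$ whenever $\gamma_\varepsilon\to\gamma$. Then
$$\varepsilon\log\mathbb E\,e^{F_\varepsilon(\sqrt\varepsilon W)/\varepsilon}\to\sup_{\gamma(0)=0}\Big(F(\gamma)-\tfrac12\int|\dot\gamma|^2\Big).$$
Since $b$ is bounded and Lipschitz, this applies to the Feynman–Kac formula at any points $(t_\varepsilon,x_\varepsilon)\to(t,x)$. So $\varepsilon\log n_\varepsilon$ converges locally uniformly to the function (3).

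The mass bound forces $\varphi\le0$. Also $n_\varepsilon\to0$ locally uniformly on $\{\varphi<0\}$. Hence $(\varphi,\mu)$ is a solution.

By (5), $Bn_\varepsilon\rightharpoonup B\mu$ in $L^2(0,T;\mathcal H)$. Integrating (1) and using Lemma 4,
$$\int_0^T\|Bn_\varepsilon\|^2dt=\int_0^T\!\!\int rn_\varepsilon\,dx\,dt+O(\varepsilon)\to\int_0^T\!\!\int r\,d\mu_t\,dt=\int_0^T\|B\mu_t\|^2dt .$$
The convergence is therefore strong.

(ii) By Lemma 4, the measures have uniformly bounded mass, and so their supports lie in a fixed compact set. Take a narrow limit. The actions converge uniformly on $H^1$-bounded sets of paths, uniformly in $t$. Hence $\varphi^n\to\varphi$ locally uniformly. The conditions $\varphi^n\le0$ and $\iint\varphi^n d\mu_t^n\,dt=0$ pass to the limit. ∎

The Corollary follows from (i) and uniqueness.

## 3. Regularity near the contact set

The function $\varphi$ may develop singularities, but they stay away from its maxima. The proof is the classical conjugate point argument (see [CS]), which needs no time regularity of $R$.

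Let $Y(s,y)$ solve
$$\ddot Y=-\nabla R(s,Y),\qquad Y(0)=y,\qquad\dot Y(0)=-\nabla\varphi_0(y).$$

**Lemma 6.** *Let $\varphi$ be given by (3), with any $R\in L^\infty(0,T;C_b^k)$, $k\ge3$. Suppose that $t_0=0$, or that $x_0$ is a global maximum point of $\varphi(t_0,\cdot)$. Then the maximizer $\gamma_0$ for $(t_0,x_0)$ is unique.*

*Suppose that $\varphi_0$ is $C^k$ near $y_0=\gamma_0(0)$. Then, on a neighbourhood of $(t_0,x_0)$, the function $\varphi$ is Lipschitz, the functions $\varphi(t,\cdot)$ are uniformly bounded in $C^k$, and*
$$\nabla\varphi(t,Y(t,y))=-\dot Y(t,y)\quad(y\text{ near }y_0),\qquad\partial_t\varphi=\tfrac12|\nabla\varphi|^2+R\quad\text{for a.e. }t.\tag{9}$$

*Suppose in addition that $\varphi_0$ is analytic near $y_0$, and that the $R(s,\cdot)$ are holomorphic and uniformly bounded on a complex neighbourhood of $\gamma_0([0,t_0])$. Then, for $t$ near $t_0$, the $\varphi(t,\cdot)$ are holomorphic and uniformly bounded on a fixed complex neighbourhood of $x_0$.*

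*Proof.* If $t_0>0$, then $\gamma_0$ maximizes $A_{t_0}$ with both endpoints free. Thus $\ddot\gamma_0=-\nabla R(s,\gamma_0)$, $\gamma_0(t_0)=x_0$ and $\dot\gamma_0(t_0)=0$. These conditions determine $\gamma_0$. Varying the initial point gives $\gamma_0=Y(\cdot,y_0)$.

The second variation
$$Q(\zeta,\vartheta)=D^2\varphi_0(y_0)\zeta(0)\cdot\vartheta(0)+\int_0^{t_0}\big(D^2R(s,\gamma_0)\zeta\cdot\vartheta-\dot\zeta\cdot\dot\vartheta\big)ds$$
is negative semidefinite on $H^1(0,t_0)$. If $\ddot\zeta=-D^2R(s,\gamma_0)\zeta$, then
$$Q(\zeta,\vartheta)=\big(D^2\varphi_0(y_0)\zeta(0)+\dot\zeta(0)\big)\cdot\vartheta(0)-\dot\zeta(t_0)\cdot\vartheta(t_0).\tag{10}$$

Take $\zeta=D_yY(\cdot,y_0)e$, for which the first term vanishes. If $\zeta(t_0)=0$, then $Q(\zeta,\zeta)=0$, so $Q(\zeta,\cdot)=0$ by semidefiniteness. Hence $\dot\zeta(t_0)=0$, so $\zeta\equiv0$ and $e=0$. Thus $D_yY(t_0,y_0)$ is invertible. For $t_0=0$ it is the identity.

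The maps $Y,\dot Y$ and their $y$-derivatives up to order $k-1$ are bounded near $y_0$ and Lipschitz in time. For $t$ near $t_0$, the map $Y(t,\cdot)$ is therefore injective on a fixed ball around $y_0$. Its inverse is defined on a fixed neighbourhood of $x_0$ and is uniformly bounded in $C^{k-1}$.

Let $(t_n,x_n)\to(t_0,x_0)$. The corresponding maximizers are bounded in $H^1$. By upper semicontinuity of the action and continuity of $\varphi$, each uniform limit point is a maximizer for $(t_0,x_0)$. Their initial points therefore tend to $y_0$.

So for $(t,x)$ near $(t_0,x_0)$ the maximizer is $Y(\cdot,y)$ with $y=Y(t,\cdot)^{-1}(x)$, and
$$\varphi(t,Y(t,y))=A_t(Y(\cdot,y)).$$
Differentiating in $y$, and then in $t$, gives (9) and the stated bounds.

In the analytic case, $Y(t,y)$ and $A_t(Y(\cdot,y))$ extend holomorphically to a fixed complex ball around $y_0$, with uniform bounds. The holomorphic inverse function theorem completes the proof. ∎

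## 4. Comparison of two solutions and proof of Theorem 1

Let $(\varphi^1,\mu^1)$ and $(\varphi^2,\mu^2)$ be solutions with the same datum. Let $t_0$ be the largest time such that $B\mu^1=B\mu^2$ a.e. on $[0,t_0]$. Then $\varphi^1=\varphi^2$ up to time $t_0$.

By (6), to prove uniqueness in case (4) it suffices to exclude $t_0<T$. We restart at $t_0$, rename this time $0$, and show that $B\mu^1=B\mu^2$ on some interval $[0,\tau]$. If $Z_0$ is empty, this follows from (7).

Suppose that the new datum is $C^k$ near $Z_0$ and that $b\in C_b^k$, with $k\ge3$. By Lemma 6 and compactness, both solutions are regular on $[0,\tau]\times U$ for some open $U\supset Z_0$. Put
$$w=\varphi^1-\varphi^2,\qquad v=\tfrac12\nabla(\varphi^1+\varphi^2),\qquad\nu_t=\mu_t^1-\mu_t^2,\qquad J(t)=\int_0^tB\nu_s\,ds .$$
On $[0,\tau]\times U$,
$$\partial_tw=v\cdot\nabla w-B\nu_t,\qquad w(0)=0.\tag{11}$$
Since $\varphi^i\le0$ vanishes on the support of $\mu^i_t$, testing against the two equilibrium measures gives
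$$\int w\,d\nu_t=-\int\varphi^2\,d\mu_t^1-\int\varphi^1\,d\mu_t^2\ \ge\ 0.\tag{12}$$

**Proof of Theorem 1.** Let $k=\lceil\sigma\rceil+1$. Since $k<\sigma+2\le2\sigma-d$, we have $b\in C_b^k$. By Lemma 6, the restarted datum is $C^k$ near $Z_0$, so the preceding discussion applies.

Here $\mathcal H=H^\sigma(\mathbb R^d)$ and $\|h\|=\|\Lambda h\|_{L^2}$, where $\Lambda$ is the Fourier multiplier with symbol $\ell=c_d\,\omega^{-1/2}$.

Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $Z_0$. The field $\tilde v=\chi v$ is bounded in $C^{k-1}$ and has fixed compact support, so it is bounded in $H^\sigma$. Solve on all of $\mathbb R^d$
$$\partial_t\tilde w=\tilde v\cdot\nabla\tilde w-B\nu_t,\qquad\tilde w(0)=0.\tag{13}$$
Explicitly, $\tilde w(t,x)=-\int_0^tB\nu_s(\Xi(s;t,x))\,ds$, where $\Xi$ is the flow of $-\tilde v$ with $\Xi(t;t,x)=x$.

Composition with this flow is bounded on $H^{k-1}$ and on $L^2$, hence on $H^\sigma$. So $\tilde w\in L^\infty(0,\tau;H^\sigma)$. For small $\tau$, characteristics ending close to $Z_0$ stay in $\{\chi=1\}$. By (7) and (11), $\tilde w=w$ on $\operatorname{supp}\nu_t$.

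The hypotheses give $|\nabla\ell|\le C\langle\xi\rangle^{\sigma-1}$. Therefore
$$|\ell(\xi)-\ell(\xi')|\,|\xi'|\le C\big(\langle\xi-\xi'\rangle^\sigma|\xi'|+|\xi-\xi'|\langle\xi'\rangle^\sigma\big).$$
Since $\sigma>d/2+1$, we have $\||\xi|\hat f\|_{L^1}\le C\|f\|_{H^\sigma}$. Young's inequality gives the usual commutator estimate
$$\|[\Lambda,\tilde v\cdot\nabla]\tilde w\|_{L^2}\le C\|\tilde v\|_{H^\sigma}\|\tilde w\|_{H^\sigma}.$$

The function $z=\Lambda\tilde w\in L^\infty_tL^2_x$ solves
$$\partial_tz=\tilde v\cdot\nabla z+[\Lambda,\tilde v\cdot\nabla]\tilde w-\Lambda B\nu_t .$$
This transport equation has a Lipschitz field and a source in $L_t^\infty L_x^2$, so the $L^2$ energy identity holds. By (5) and (12),
$$\frac12\frac d{dt}\|\tilde w\|^2\le C\|\tilde w\|^2-\langle\tilde w,B\nu_t\rangle=C\|\tilde w\|^2-\int w\,d\nu_t\le C\|\tilde w\|^2 .$$
Thus $\tilde w=0$, and (13) gives $B\nu_t=0$ a.e. on $[0,\tau]$. ∎

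## 5. A uniqueness criterion for analytic data

For the Gaussian kernel, $\mathcal H$ is not stable under cutoffs or transport, so the preceding proof fails. Instead, we show that the mutation term lies in $\mathcal H$ up to a multiple of $\nabla\varphi^1$, which is small on the support of $\nu_t$.

Let $\mathcal O_x$ be the ring of real convergent power series at $x$. The following result applies to general kernels $b$, including those of finite rank.

**Proposition 7.** *Suppose that $Z_0=\{x_1,\dots,x_n\}$ and that:*

1. *$\varphi_0$ and $r$ are analytic near $Z_0$, and every $h\in\mathcal H$ extends holomorphically to a fixed complex neighbourhood of $Z_0$, with $\sup|h|\le C\|h\|$;*
2. *each $x_j$ is an isolated zero of $\nabla\varphi_0$ in $\mathbb C^d$;*
3. *the natural map $\mathcal H\to\bigoplus_j\mathcal O_{x_j}/(\partial_1\varphi_0,\dots,\partial_d\varphi_0)$ is onto.*

*Then any two solutions satisfy $B\mu^1=B\mu^2$ a.e. on some interval $[0,\tau]$.*

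Condition 3 is the versality condition of singularity theory. At nondegenerate maxima, it says that $\mathcal H$ interpolates arbitrary values on $Z_0$.

*Proof.* We use the notation of Section 4 and set $m=\sup_{[0,\tau]}\|J\|$. The constants below do not depend on $m$ and remain valid when $\tau$ is decreased.

*Step 1: estimates on $w$.* By Lemma 6, both solutions are holomorphic and uniformly bounded on a complex neighbourhood of $Z_0$, and (11) holds there. For small $\tau$, the characteristics $\Xi$ of $-v$ that end in a smaller neighbourhood stay inside it. Integrating (11) along them, and then integrating by parts in time,
$$w(t,x)=-J(t,x)-\int_0^t(v\cdot\nabla J)(s,\Xi(s;t,x))\,ds .$$
Hypothesis 1 and Cauchy's estimates give a fixed complex neighbourhood $\Omega$ of $Z_0$ on which
$$|w|+|\nabla w|\le Cm.\tag{14}$$
Set $E=w+J=\int_0^tv\cdot\nabla w\,ds$. Shrinking $\Omega$ if necessary, we have there
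$$E(0)=0,\qquad|\partial_tE|\le Cm,\qquad|\partial_t\nabla\varphi^1|\le C.\tag{15}$$
The last bound follows from (9) and Cauchy's estimates.

*Step 2: division with Lipschitz dependence on time.* As in the Banach algebra proof of Weierstrass division [GR], let $\mathcal A$ consist of $n$-tuples of real power series with finite norm
$$\Big\|\Big(\sum_\alpha a_{j,\alpha}(x-x_j)^\alpha\Big)_j\Big\|_{\mathcal A}=\sum_{j,\alpha}|a_{j,\alpha}|\rho^{|\alpha|}.$$
By a *monomial* we mean a tuple equal to $(x-x_j)^\alpha$ in one slot and zero in the others.

By hypothesis 2 and Rückert's Nullstellensatz [GR], there is $N$ such that every monomial of degree $N$ lies in the ideal generated by $\nabla\varphi_0$. Taking real parts gives real coefficients. With hypothesis 3, every monomial $e$ of degree at most $N$ can therefore be written
$$e=h_e+q_e\cdot\nabla\varphi_0,\qquad h_e\in\mathcal H,\qquad h_e=0\ \text{ if }\deg e=N.\tag{16}$$

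Fix $\rho$ so small that these finitely many $q_e$ lie in $\mathcal A^d$, and that the closed polydiscs of radius $2\rho$ around the $x_j$ are disjoint and lie in $\Omega$. Then $\|f\|_{\mathcal A}\le C\sup_\Omega|f|$ for holomorphic $f$ that are real on $\mathbb R^d$. Define
$$P_t:\mathcal H\times\mathcal A^d\to\mathcal A,\qquad P_t(h,q)=h+q\cdot\nabla\varphi^1(t).$$
By (15), $P_t$ is Lipschitz in $t$ in operator norm.

Assign to each monomial of degree at least $N$ a divisor of degree $N$. This writes every $f\in\mathcal A$ as
$$f=\sum_{\deg e<N}c_e\,e+\sum_{\deg e=N}f_e\,e,$$
where $f\mapsto c_e\in\mathbb R$ and $f\mapsto f_e\in\mathcal A$ are bounded linear maps. Substituting (16) gives a bounded linear right inverse $S_0$ of $P_0$.

For small $t$, the operator $S_t=S_0(P_tS_0)^{-1}$ is a right inverse of $P_t$ and is Lipschitz in $t$. Put $(h(t),q(t))=S_tE(t)$. By (15),
$$E=h+q\cdot\nabla\varphi^1,\qquad h(0)=0,\qquad\|h'(t)\|+\|q(t)\|_{\mathcal A^d}\le Cm.\tag{17}$$

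*Step 3: the energy estimate.* By (7), for small $\tau$ both measures are supported in the polydiscs of radius $\rho$. On $\operatorname{supp}\mu_t^1$ we have $\nabla\varphi^1=0$. On $\operatorname{supp}\mu_t^2$ we have $\nabla\varphi^2=0$, so $|\nabla\varphi^1|=|\nabla w|\le Cm$ by (14).

Using (5), (12) and (17),
$$\frac12\frac d{dt}\|J\|^2=\int J\,d\nu_t=\int(E-w)\,d\nu_t\le\int E\,d\nu_t\le\langle h,J'\rangle+Cm^2 .$$
Integration by parts gives, for $t\le\tau$,
$$\tfrac12\|J(t)\|^2\le\langle h(t),J(t)\rangle-\int_0^t\langle h',J\rangle\,ds+C\tau m^2\le C'\tau m^2 .$$
If $C'\tau<1/2$, then $m=0$. ∎

## 6. Proof of Theorem 2

By Cauchy–Schwarz in the Fourier representation, every $h\in\mathcal H$ is holomorphic on $|\operatorname{Im}z|<\delta/2$, with $|h|\le C\|h\|$. By Lemma 4, the functions $R(t,\cdot)$ are thus holomorphic and bounded on a fixed strip, **uniformly over all data and all solutions**.

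By (6), applied to distributions of finite support, $\mathcal H$ interpolates arbitrary finite jets at finitely many points. Under hypothesis 2 of Proposition 7, the ideal contains all monomials of some degree $N$, so hypothesis 3 is automatic.

By the continuation argument of Section 4, uniqueness therefore follows from this property:

> **(F)** For every solution, every $t_0\le T$ and every $x_0\in Z_{t_0}$, the function $\varphi(t_0,\cdot)$ is analytic near $x_0$, and $x_0$ is an isolated complex critical point of it.

Indeed, (F) also makes the compact set $Z_{t_0}$ finite.

### Part (a)

By Lemma 6, $\varphi(t_0,\cdot)$ is analytic near every point of $Z_{t_0}$. In dimension one, (F) can fail only if this function vanishes on an interval.

Let $x_1$ be the right endpoint of the component of the compact set $Z_{t_0}$ containing that interval. The function is analytic near $x_1$ and vanishes to its left, so it also vanishes just to its right. This is a contradiction. ∎

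### Part (b)

Fix a metric for narrow convergence. By Proposition 5(ii), the diameter of the set of measures $\mu_t\,dt$ solving (2) with datum $\varphi_0^g$ is upper semicontinuous in $g$. Its zero set is therefore a $G_\delta$. It remains to prove (F) for a dense set of $g$.

*Step 1: the perturbation.* Fix $g\in\mathcal G$ and $k\ge2$. If a maximizer ends at a contact point, its initial point $y_0$ satisfies $\varphi_0(y_0)\ge-T\|r\|_\infty$, because $b\ge0$. So one closed ball $K$ contains all such $y_0$, for all data $\varphi_0^{\tilde g}$ with $\|\tilde g-g\|_\infty\le1$.

Take $\chi\in C_c^\infty$ equal to $1$ near $K$, and a polynomial $p$ close to $\varphi_*+g$ in $C^k(\operatorname{supp}\chi)$. Set
$$p_L(y)=p(y)+L^{-k-1}\sum_{j=1}^d\cos(Ly_j),\qquad\tilde g=g+\chi\,(p_L-\varphi_*-g).$$
For suitable $p$ and all large $L$, the function $\tilde g$ is as close to $g$ in $C^k$ as we wish. Near $K$, the datum $\varphi_0=\varphi_0^{\tilde g}$ equals $p_L$ plus a constant. On $K$, $|D^2\varphi_0|$ is bounded independently of $L$.

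We prove (F) for large $L$. Analyticity follows from Lemma 6. The constants below are independent of $L$, of the solution, and of $(t_0,x_0)$.

*Step 2: backward characteristics.* For $z\in\mathbb C^d$, solve
$$\ddot X=-\nabla R(s,X),\qquad X(t_0,z)=z,\qquad\dot X(t_0,z)=0 .$$
By Gronwall's lemma, $X$ and $\dot X$ are holomorphic and uniformly bounded on a ball $|z-x_0|<\rho_0$ of fixed radius. Put $\Pi(z)=X(0,z)$, so that $\Pi(x_0)=y_0$.

We claim that $|D\Pi(x_0)e|\ge c|e|$. This is clear if $t_0=0$. Otherwise, take $e$ real and put
$$\zeta=D_zX(\cdot,x_0)e,\qquad a=D^2\varphi_0(y_0)\zeta(0)+\dot\zeta(0).$$
View $a$ also as a constant path. Since $\dot\zeta(t_0)=0$, formula (10) gives $Q(\zeta,a)=|a|^2$ and $Q(\zeta,\zeta)=a\cdot\zeta(0)$. Moreover $|Q(a,a)|\le C|a|^2$.

Cauchy–Schwarz for $-Q$ yields $|a|\le C|\zeta(0)|$. Hence $|\dot\zeta(0)|\le C|\zeta(0)|$, and the linear equation for $\zeta$ gives $|e|=|\zeta(t_0)|\le C|\zeta(0)|$. The matrix $D\Pi(x_0)$ is real, so the claim holds for complex $e$ too.

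By Cauchy's estimates for $D^2\Pi$, there are fixed $\rho\in(0,\rho_0)$ and $c_1>0$ such that
$$|\Pi(z)-y_0|\ge c_1\qquad\text{when }|z-x_0|=\rho.\tag{18}$$

*Step 3: isolation.* By (9), every complex critical point of $\varphi(t_0,\cdot)$ close to $x_0$ is the endpoint of a characteristic $Y$ with zero final velocity. It therefore belongs to the analytic set
$$\Sigma=\{z:\ |z-x_0|<\rho_0,\ \ \dot X(0,z)+\nabla p_L(\Pi(z))=0\}.$$
On $\Sigma$ we have $L^{-k}|\sin(L\Pi_j)|\le C$ for every $j$. Since $|\sin u|\ge\sinh|\operatorname{Im}u|$,
$$|\operatorname{Im}\Pi|\le C\,\frac{\log L}{L}\qquad\text{on }\Sigma.\tag{19}$$

Consider the holomorphic function $f=\exp\big(-\sum_j(\Pi_j-y_{0,j})^2\big)$. It satisfies $f(x_0)=1$ and
$$|f|=\exp\big(-|\Pi-y_0|^2+2|\operatorname{Im}\Pi|^2\big).$$
For large $L$, (18) and (19) give $|f|<1$ on $\Sigma\cap\{|z-x_0|=\rho\}$.

If $x_0$ were not isolated in $\Sigma$, it would lie on an irreducible component of positive dimension. By the maximum principle on such a set [Ch], the component would meet the sphere at a point where $|f|\ge|f(x_0)|=1$. This contradiction proves (F). ∎

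## 7. Proof of Theorem 3

We place two subpopulations at distant traits whose resource uses differ only by a quantity of order $t^2$. The constraint then becomes a singular Volterra equation whose linearization has the null solution $t^3$.

### The data

Take $x_\pm=\pm1$, and use the coordinate $y=x-x_\pm$ near each point. Prescribe:

| | $\eta$ | $r$ | $\varphi_0$ |
|---|---|---|---|
| near $x_-$ | $y$ | $1+y+y^2/2$ | $-y^2/2$ |
| near $x_+$ | $4y$ | $1+4y$ | $\psi(y)$ |

Here $\psi(0)=0$ and $\psi'(y)=-4G^{-1}(4y)$. The analytic function $G$, with $G(0)=0$ and $G'(0)=1$, is defined in Step 1. In particular $\psi''(0)=-16$.

Extend these functions smoothly so that $\eta\in C_b^\infty$, $|\eta|<1$, the rate $r$ satisfies the standing assumptions, and $\varphi_0$ is admissible and negative away from $x_\pm$. With $\eta_{1,2}=(1\pm\eta)/\sqrt2$, we get $b(x,x')=1+\eta(x)\eta(x')$.

Let $\kappa(t)=\tan(t+\pi/4)$, so that $\kappa'=1+\kappa^2$. For a continuous function $f$, define
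$$F(t)=\int_0^tf,\qquad u'=\kappa\,(f+u),\quad u(0)=0,$$
$$u_+(t)=G(F(t))+16\int_0^tsf(s)\,ds,\qquad\theta=u_+-u .$$
The values of $\eta$ at the two Dirac masses will be $u$ and $u_+$. The equation to be solved is
$$f=\mathcal T[f]:=\frac{u^2}{2\theta}.\tag{20}$$

### Step 1: a reference solution

By the implicit function theorem, the equation
$$1-f=\Big(1+fu+\frac{u^2}2\Big)u+\frac{u^2}{4f}\tag{21}$$
defines an analytic function $f=\Phi(u)$ with $\Phi(0)=1$. Solve $\bar u'=\kappa(\Phi(\bar u)+\bar u)$ with $\bar u(0)=0$. Put
$$\bar f=\Phi(\bar u),\qquad\bar F=\int_0^t\bar f,\qquad\bar\theta=\frac{\bar u^2}{2\bar f}.$$
These functions are analytic, with $\bar u=t+O(t^2)$ and $\bar\theta=t^2/2+O(t^3)$.

Since $\bar F'(0)=1$, we can **define** $G$ near $0$ by
$$G(\bar F(t))=\bar u(t)+\bar\theta(t)-16\int_0^ts\bar f(s)\,ds .$$
Then $\bar f$ solves (20). Differentiating, and using $\kappa=1+2t+O(t^2)$,
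$$G'(\bar F(t))=\kappa\Big(1+\frac{\bar u}{\bar f}\Big)+\frac{\bar\theta'}{\bar f}-16t=1-12t+O(t^2).\tag{22}$$

### Step 2: a family of solutions of (20)

Consider the convex set of continuous $f$ on $[0,\tau]$ with $|f-\bar f|\le2t^3$. The estimates below are uniform on this set for small $\tau$.

We have $u(t)=\int_0^tK(t,s)f(s)\,ds$, where
$$K(t,s)=\kappa(s)\,e^{\int_s^t\kappa}=1+t+s+O(t^2).$$
Since $F-\bar F=O(t^4)$, formula (22) shows that the derivative of $\theta$ with respect to $f$, in a direction $z$, is
$$\int_0^t\big(G'(F(t))+16s-K(t,s)\big)z(s)\,ds=\int_0^t\big(15s-13t+O(t^2)\big)z(s)\,ds .$$
In particular $\theta=\bar\theta+O(t^5)>0$ for $t>0$. Also $u=\bar u+O(t^4)$. Hence
$$\frac u\theta=\frac2t\,(1+O(t)),\qquad\frac{u^2}{2\theta^2}=\frac2{t^2}\,(1+O(t)).$$
It follows that
$$D\mathcal T[f]z=\mathcal Lz+O\Big(\int_0^t|z|\Big),\qquad\mathcal Lz(t)=\frac2{t^2}\int_0^t(14t-15s)z(s)\,ds.\tag{23}$$

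The operator $\mathcal L$ has two properties. First,
$$\mathcal L(t^3)=2\Big(\frac{14}4-\frac{15}5\Big)t^3=t^3 .$$
Second, for the norm $\|z\|_*=\sup|z(t)|/t^4$, its operator norm is at most
$$2\int_0^1|14-15s|\,s^4ds\le2\Big(\frac{14}5-\frac{15}6\Big)+4\int_{14/15}^1(15s-14)\,ds=\frac{11}{15}.$$

For $|\lambda|\le1$, define
$$\mathcal S_\lambda z=\mathcal T[\bar f+\lambda t^3+z]-\bar f-\lambda t^3 .$$
By (23) and the first property, $\|\mathcal S_\lambda0\|_*\le C_0$, with $C_0$ independent of $\lambda$ and $\tau$.

Choose $\tau$ with $5C_0\tau\le1$. By (23) and the second property, $\mathcal S_\lambda$ has Lipschitz constant at most $11/15+C\tau$ on the ball $\|z\|_*\le5C_0$. For small $\tau$ this is at most $4/5$, so $\mathcal S_\lambda$ is a contraction of that ball into itself.

Thus (20) has continuous solutions
$$f_\lambda=\bar f+\lambda t^3+O(t^4),\qquad u_\lambda=\bar u+\tfrac14\lambda t^4+O(t^5).\tag{24}$$

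### Step 3: solutions of (2)

Fix $f=f_\lambda$ and set
$$N=1+fu_+=1+fu+\frac{u^2}2,\qquad m_+=\frac{1-f-Nu}{\theta},\qquad m_-=N-m_+ .$$
By (21) and (24), the numerator of $m_+$ is $\bar\theta/2+O(t^3)$. Hence $m_\pm=\frac12+O(t)>0$. Define
$$\mu_t=m_-\,\delta_{x_-+u}+m_+\,\delta_{x_++u_+/4}.$$
This measure has mass $N$, and $\int\eta\,d\mu_t=Nu+m_+\theta=1-f$. Therefore
$$R=1-N+fy+\frac{y^2}2\quad\text{near }x_-,\qquad R=1-N+4fy\quad\text{near }x_+ .$$
In particular, $R$ vanishes at both atoms.

Let $\varphi$ be given by (3), and apply Lemma 6 with $t_0=0$. For small $\tau$, independent of $\lambda$, the function $\varphi(t,\cdot)$ is analytic with $\partial_x^2\varphi<0$ on fixed intervals around $x_\pm$. It is negative outside these intervals, by continuity and the bound $\varphi\le C-c|x|$. By (9), its critical points in the intervals are the endpoints of characteristics with $\dot Y(t)=0$.

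*Near $x_-$*, we have $\ddot Y=-f-Y$ and $\dot Y(0)=Y(0)$. The quantity $D=\kappa\dot Y-Y+u$ satisfies $D'=\kappa D$ and $D(0)=0$, so it vanishes. The critical point is therefore $y=u(t)$.

*Near $x_+$*, we have $\dot Y(s)=4G^{-1}(4Y(0))-4F(s)$. Thus $\dot Y(t)=0$ means $4Y(0)=G(F(t))$. In that case
$$4Y(t)=G(F(t))+16\int_0^t\big(F(t)-F(s)\big)ds=u_+(t).$$

So the two local maxima are exactly the atoms of $\mu_t$. By (9), the value of $\varphi$ at each of them has time derivative $R=0$. Both values therefore stay equal to $0$.

Hence $(\varphi,\mu)=(\varphi^\lambda,\mu^\lambda)$ solves (2) on $[0,\tau]$, with $\mu_0^\lambda=\frac12(\delta_{x_-}+\delta_{x_+})$. By (24), different values of $\lambda$ give different zero sets.

### Step 4: every solution is a limit of (1)

At every positive time, the zero set of $\varphi^\lambda$ consists of two nondegenerate maxima. The values of $\eta$ there differ by $\theta>0$. Since $\mathcal H=\operatorname{span}(1,\eta)$, Proposition 7 applies at every such time, and $B\mu_t$ determines the two weights.

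Let $T=\tau/2$ and $0<s<T$. By continuation, the only solution on $[0,T]$ with datum $\varphi^\lambda(s,\cdot)$ is $(\varphi^\lambda(s+\cdot,\cdot),\mu^\lambda_{s+\cdot})$. By Proposition 5, the solutions of (1) with $n_\varepsilon(0)=e^{\varphi^\lambda(s,\cdot)/\varepsilon}$ converge to it.

As $s\to0$, we have $\varphi^\lambda(s,\cdot)\to\varphi_0$ locally uniformly, and $\varphi^\lambda(s,\cdot)\le\min(0,C-c|x|)$. Taking $s=s(\varepsilon)\to0$ slowly enough gives an approximating family for $\varphi_0$ that converges to $(\varphi^\lambda,\mu^\lambda)$. Interlacing the families for two values of $\lambda$ gives one that does not converge. ∎
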